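\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\Mat}[2]{\operatorname{M}_{#1}(#2)}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vA}{\mathsf{A}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Addition from multiplication and successor]{Addition from multiplication and successor:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ring; brachymorphism; successor; addable; Ore condition; Engel condition; Weyl algebra; free algebra}

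\begin{document}

\begin{abstract}
A \emph{brachymorphism} is a map between unital rings that preserves products and commutes with $x\mapsto1+x$.
Wehrung proved such maps additive in nine situations.
We give a short proof of all nine, built on one ring identity, and quoting nothing beyond the Cayley--Hamilton Theorem and the Vandermonde determinant.
The proof also settles two cases that he left open.
Namely, all brachymorphisms are additive on
\begin{itemize}
\item the Weyl algebra $\vA_1(K)$ over any commutative ring~$K$;
\item any ring of $3\times3$ matrices over a commutative ring on which the determinant is a brachymorphism.
\end{itemize}
In a separate section we show that some hypothesis is needed: the free algebra on two generators admits a non-additive brachymorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

This paper gives an elementary proof of the main result of Wehrung~\cite{Weh}, a list of conditions under which a map preserving multiplication and successor must preserve addition.

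\subsection{The theorem}
Rings are associative and unital, and subrings contain the unit.
Following~\cite{Weh}, we call $f\colon R\to S$ a \emph{brachymorphism} if it satisfies the identities
\[
 f(xy)=f(x)f(y)\quad\text{and}\quad f(1+x)=1+f(x)\,,
\]
and we call~$R$ \emph{addable} if all brachymorphisms from~$R$, to any ring, are additive.
An element~$u$ of a monoid or a ring is \emph{regular} if $u=uvu$ for some~$v$, and \emph{$\pi$-regular} if some positive power of~$u$ is regular.
A monoid is $\pi$-regular if all its elements are.
We write $[x,y]\eqdef xy-yx$, $[x,y]_0\eqdef x$, and $[x,y]_{n+1}\eqdef[[x,y]_n,y]$.

\begin{theorem}\label{T:Main}
A ring~$R$ is addable in each of the following cases, where~$K$ stands for a commutative ring.
\begin{enumerater}
\item\label{Art}
$R$ is left or right Artinian \textup{(}for example, finite\textup{)}.
\item\label{Two}
$R$ is a subring of $\Mat{2}{K}$.
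\item\label{Eng}
For all $x,y\in R$ there is~$n$ with $[x,y]_n=0$ \textup{(}for example, $R$ is Engelian\textup{)}.
\item\label{Reg}
The $\pi$-regular elements and the central elements together generate~$R$ under addition.
\item\label{Full}
$R=\Mat{n}{B}$ for a ring~$B$ and $n\geq2$.
\item\label{Mon}
$R=K[M]$ for a $\pi$-regular monoid~$M$.
\item\label{Weyl}
$R$ is the Weyl algebra $\vA_1(K)\eqdef K\langle s,t\rangle/(st-ts-1)$.
\item\label{Pow}
For some $n\geq2$, the map $x\mapsto x^n$ is a brachymorphism from~$R$ to~$R$.
\item\label{Det}
$R$ is a subring of $\Mat{n}{K}$ with $n\geq3$, the map $\det\colon R\to K$ is a brachymorphism, and either $n=3$ or~$R$ contains scalar matrices $\gl_1\one,\dots,\gl_n\one$ such that no $\gl_i-\gl_j$, for $i\neq j$, is a zero divisor in~$K$.
\end{enumerater}
\end{theorem}

In~\eqref{Pow} and~\eqref{Det} the conclusion applies, in particular, to the power map and to the determinant.
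Hence Theorem~\ref{T:Main} contains the nine statements listed in the abstract of~\cite{Weh}.
In that paper, \eqref{Weyl} is proved only in positive characteristic, and for $n=3$ in~\eqref{Det} only the determinant itself is shown to be additive.

\subsection{Background}
Robinson~\cite{Rob} defined the addition of positive integers from multiplication and successor, by means of the equation
\[
 (1+xz)(1+yz)=1+(1+xy)z^2\,.
\]
Rings whose addition is a composite of those two operations are studied in Moore and Yaqub~\cite{MY}, and automatic additivity of multiplicative maps in Martindale~\cite{Mart}.
Both subjects are surveyed in \cite[\S~1.2]{Weh}.

The only earlier proof of the nine statements known to us is the original one, which runs through Sections~4--10 of~\cite{Weh}.
It calls on Dischinger's theorem~\cite{Disch} for~\eqref{Art}, a nilpotency theorem of Riley and Wilson~\cite{RW} for~\eqref{Eng}, Raphael's decomposition of matrices into units~\cite{Raph} for~\eqref{Full}, Jacobson's structure theory, as applied by Herstein~\cite{Her}, for~\eqref{Pow}, and a formula of Reutenauer and Sch\"utzenberger~\cite{RS} for~\eqref{Det}.
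None of these is needed here, and no result of~\cite{Weh} is assumed.

\subsection{The method}
The new ingredient is Lemma~\ref{L:Ore}: \emph{if $xw\in yR$, possibly up to an addable error, then $f(x+y)-f(x)-f(y)$ is annihilated by~$f(w)$}.
It rests on the identity~\eqref{Eq:Key}, a relative of Robinson's equation and of Cohn's continuant identity quoted in the proof of \cite[Theorem~8.4]{Weh}.
The identity behind Wehrung's commutator theorem is a special case of~\eqref{Eq:Key}; see Remark~\ref{Rk:Comm}.
The gain comes from leaving~$w$ free.
With $w=y^n$, one argument handles central elements, commutators, Engelian rings, and Weyl algebras.

The passage from~$y$ to $1+y$ in Lemma~\ref{L:Shift}, and the results of Section~\ref{S:Closure}, are due to Wehrung.
We reprove them in a notation that reduces each to a few lines.
The proof of Theorem~\ref{T:Main} occupies Sections~\ref{S:Defect}--\ref{S:Proof}.
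Section~\ref{S:Counter}, which is independent of it, gives a negative answer to the question, raised in~\cite{Weh}, whether all rings are addable.

\section{The defect of a brachymorphism}\label{S:Defect}

This section sets up two rules of computation and a vanishing test.
Until the end of Section~\ref{S:Proof} we fix a brachymorphism $f\colon R\to S$ and write $\bar x$ for~$f(x)$.

We have $f(0)=f(0\cdot1)=f(0)(1+f(0))$, so $f(0)^2=0$, and so $f(0)=f(0\cdot0)=0$.
It follows that $f(1)=1$, $f(-1)=-1$, and $f(-x)=-\bar x$.
Set
\[
 \gd(x,y)\eqdef f(x+y)-\bar x-\bar y\,,\qquad
 A\eqdef\{a\in R\mid\gd(a,y)=0\text{ for all }y\in R\}\,.
\]
Thus~$f$ is additive if and only if $\gd=0$, that is, $A=R$.
The \emph{defect}~$\gd$ is symmetric, and directly from the definitions,
\begin{align}
 \gd(xw,yw)&=\gd(x,y)\bar w&&\text{for all }x,y,w\in R\,,\label{Eq:Hom}\\
 \gd(a+x,y)&=\gd(x,y)&&\text{for all }x,y\in R\text{ and }a\in A\,.\label{Eq:Per}
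\end{align}
Conversely, an element~$a$ satisfying~\eqref{Eq:Per} for all $x,y$ lies in~$A$ (take $x=0$).
So~$A$ is the set of periods of~$\gd$ in its first argument, and therefore \emph{$A$ is an additive subgroup of~$R$}.
It contains~$1$.

Since~$f$ is also a brachymorphism between the opposite rings, with the same~$\gd$ and~$A$, every statement below comes with its left-right mirror image.

\begin{lemma}\label{L:Shift}
If $\gd(x,y)f(y)^m=0$ and $\gd(x,1+y)f(1+y)^n=0$ for some $m,n\geq0$, then $\gd(x,y)=0$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:Per}, $\gd(x,1+y)=\gd(x,y)$.
So $\gd(x,y)$ annihilates both $\bar y^m$ and $(1+\bar y)^n$, and hence every term in the binomial expansion of $1=((1+\bar y)-\bar y)^{m+n}$.
\end{proof}

\section{From an Ore condition to additivity}\label{S:Ore}

The following lemma is the heart of the proof.

\begin{lemma}\label{L:Ore}
If $xw\in yR+A$, then $\gd(x,y)\bar w=0$.
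\end{lemma}

\begin{proof}
Write $xw=yr+a$ with $a\in A$, and set $z\eqdef x+y$.
Then $zw=yw+yr+a$, so
\begin{equation}\label{Eq:Key}
 (1-yr)(1+zw)=1+y(1-rz)w+a\,.
\end{equation}
Apart from adding~$a$, this equation involves only products, signs, and successors.
Applying~$f$ thus yields
\[
 (1-\bar y\bar r)(1+\bar z\bar w)=1+\bar y(1-\bar r\bar z)\bar w+\bar a\,,
\]
that is, $\bar z\bar w=\bar y\bar w+\bar y\bar r+\bar a$.
Finally, $\bar y\bar r+\bar a=f(yr+a)=\bar x\bar w$.
\end{proof}

\begin{theorem}\label{T:Comm}
If $[x,y]_n\in A$ for some $n\geq0$, then $\gd(x,y)=0$.
\end{theorem}

\begin{proof}
By induction on~$n$, $xy^n\in yR+[x,y]_n$.
So $\gd(x,y)\bar y^n=0$ by Lemma~\ref{L:Ore}.
The same holds with $1+y$ in place of~$y$, because $[x,1+y]_n=[x,y]_n$.
Now use Lemma~\ref{L:Shift}.
\end{proof}

\begin{remark}\label{Rk:Comm}
The case $n=1$ is the form of \cite[Theorem~8.3]{Weh} used in that paper.
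The more precise form stated there, which we shall not need, also follows from~\eqref{Eq:Key}.
For arbitrary $x,y,w,r$, set $a\eqdef xw-yr$ and let~$p$ be the left hand side of~\eqref{Eq:Key}.
Keeping track of the two additions of~$a$ in the proof of Lemma~\ref{L:Ore}, we get
\[
 \gd(x,y)\bar w=-\gd(p,-a)-\gd(yr,a)\,.
\]
Replace $(x,y,w,r)$ by $(-x,z,z,-x)$, where $z=x+y$.
With $c\eqdef[x,y]$ and $p(x,y)\eqdef(1+zx)(1+yz)$, this becomes
\[
 \gd(x,y)\bar z=\gd(p(x,y),c)-\gd(zx,c)\,.
\]
The last term, $\gd(zx,c)=[\bar x,\bar z]-\bar c$, does not change when~$y$ is replaced by $1+y$.
So if $\gd(\cdot,c)$ vanishes at $zx$, $p(x,y)$, and $p(x,1+y)$, then $\gd(x,y)$ annihilates~$\bar z$ and $1+\bar z$, and is therefore zero.
\end{remark}

\section{Integral elements and regular elements}\label{S:Closure}

We now prove two closure properties of~$A$, corresponding to Theorem~7.5 and Corollary~4.5 of~\cite{Weh}.
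By~\eqref{Eq:Hom} and~\eqref{Eq:Per}, $\gd(a+uy,b+vy)=\gd(u,v)\bar y$ for all $a,b\in A$ and $u,v,y\in R$.
Iterating, we obtain
\begin{equation}\label{Eq:Horner}
 \gd\Bigl(\sum_{k=0}^na_ky^k,\sum_{k=0}^nb_ky^k\Bigr)=\gd(a_n,b_n)\bar y^n\,,
 \quad\text{provided }a_k,b_k\in A\text{ for }k<n\,.
\end{equation}

\begin{proposition}\label{P:Int}
If $y^{n+1}=a_0+a_1y+\dots+a_ny^n$ with all $a_k\in A$, then $y\in A$.
\end{proposition}

\begin{proof}
For every $x\in R$, equations~\eqref{Eq:Hom} and~\eqref{Eq:Horner} give
\[
 \gd(x,y)\bar y^n=\gd(xy^n,y^{n+1})=\gd(x,a_n)\bar y^n=0\,.
\]
Expanding the powers of $y=(1+y)-1$, we see that $1+y$ satisfies an equation of the same form, whose coefficients are integer combinations of~$1$ and the~$a_k$.
Hence Lemma~\ref{L:Shift} applies.
\end{proof}

\begin{proposition}\label{P:Reg}
If $a\in A$ and~$u$ is regular, then $au\in A$.
\end{proposition}

\begin{proof}
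Let $u=uvu$ and $e\eqdef vu$, so $ue=u$.
For every $x\in R$, by~\eqref{Eq:Hom},
\[
 \gd(x,au)\bar e=\gd(xv,a)\bar u=0\quad\text{and}\quad
 \gd(x,au)(1-\bar e)=\gd(x(1-e),0)=0\,.
\]
Add these two equations.
\end{proof}

\begin{corollary}\label{C:Basic}
The group~$A$ contains all central elements, all elements with a positive power in~$A$, and all $\pi$-regular elements.
\end{corollary}

\begin{proof}
The first two claims are cases of Theorem~\ref{T:Comm} and Proposition~\ref{P:Int}, respectively.
The third follows from the second and from Proposition~\ref{P:Reg} with $a=1$.
\end{proof}

\section{The nine cases}\label{S:Proof}

This section completes the proof of Theorem~\ref{T:Main}.
In each case we show that $\gd=0$, or equivalently that $A=R$.

\subsection*{Case~\eqref{Art}: Artinian rings}
By symmetry we may assume that~$R$ is left Artinian.
For each $y\in R$ the chain $Ry\supseteq Ry^2\supseteq\cdots$ stabilizes, so $y^n=ry^{n+1}$ for some~$n$ and~$r$.
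Then
\[
 \gd(x,y)\bar y^n=\gd(xry^{n+1},y^{n+1})=\gd(xr,1)\bar y^{n+1}=0\,.
\]
The same argument applies to $1+y$, so $\gd(x,y)=0$ by Lemma~\ref{L:Shift}.

\subsection*{Case~\eqref{Two}: $2\times2$ matrices}
A commutator $c=[x,y]$ has trace zero, so~$c^2$ is a scalar matrix by the Cayley--Hamilton Theorem.
Thus $c\in A$ by Corollary~\ref{C:Basic}, and $\gd(x,y)=0$ by Theorem~\ref{T:Comm}.

\subsection*{Case~\eqref{Eng}: Engelian rings}
This is immediate from Theorem~\ref{T:Comm}.

\subsection*{Case~\eqref{Reg}: $\pi$-regular and central elements}
This is immediate from Corollary~\ref{C:Basic}.
It covers $\pi$-regular rings.
It also covers Banach algebras and power series rings over division rings, since there every element is a unit plus an integer.

\subsection*{Case~\eqref{Full}: full matrix rings}
Let $b\in B$ and $i\neq j$, and denote the matrix units by~$e_{ij}$.
The matrix $be_{ij}$ has square zero, so it lies in~$A$ by Corollary~\ref{C:Basic}.
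As $e_{ji}=e_{ji}e_{ij}e_{ji}$ is regular, $be_{ii}=(be_{ij})e_{ji}$ lies in~$A$ by Proposition~\ref{P:Reg}.
These matrices generate~$R$ under addition.

\subsection*{Case~\eqref{Mon}: monoid rings}
Let $\gl\in K$ and $m\in M$, and choose $n\geq1$ with~$m^n$ regular.
Since~$\gl^n$ is central, $(\gl m)^n=\gl^nm^n$ lies in~$A$ by Proposition~\ref{P:Reg}.
So $\gl m\in A$ by Corollary~\ref{C:Basic}, and these elements generate~$R$ under addition.

\subsection*{Case~\eqref{Weyl}: Weyl algebras}
For $a\in K[s]$ we have $ta=at-da/ds$.
Hence every $x\in R$ can be written $\sum_{k=0}^na_kt^k$ with all $a_k\in K[s]$, and taking the commutator with any $a\in K[s]$ lowers the degree in~$t$.
So $[x,a]_{n+1}=0$, and Theorem~\ref{T:Comm} shows that $K[s]\subseteq A$.
Now~\eqref{Eq:Horner}, with $y=t$, gives $\gd=0$.

\subsection*{Case~\eqref{Pow}: power maps}
We use a manipulation of a kind familiar from commutativity theorems (compare Bell~\cite{Bell}).
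Write $\hat x\eqdef x^n$.
The identity $(xy)^nx=x(yx)^n$ now reads $\hat x\hat yx=x\hat y\hat x$.
Replace~$x$ by $1+x$, and thus~$\hat x$ by $1+\hat x$, and subtract the original equation.
We get $[x,\hat y]=[\hat x,\hat y]$.
Exchanging~$x$ and~$y$ gives the second equality in
\[
 [x,\hat y]=[\hat x,\hat y]=[\hat x,y]\qquad\text{for all }x,y\in R\,.
\]
Therefore $w\eqdef\hat x-x$ satisfies $[\hat w,y]=[w,\hat y]=0$ for all~$y$.
So $(x^n-x)^n$ is central, and it belongs to~$A$.
As $n\geq2$, this is a monic equation for~$x$ with coefficients in~$A$, and $x\in A$ by Proposition~\ref{P:Int}.

\subsection*{Case~\eqref{Det}: determinants}
As in Case~\eqref{Two}, it is enough to show that~$c^n$ is a scalar matrix for every commutator~$c$ of elements of~$R$.
For an indeterminate~$t$, write
\[
 \det(\one+tc)=1+q(t)+t^n\det(c)\,,\quad\text{where }q(t)=\tau_1t+\dots+\tau_{n-1}t^{n-1}\,.
\]
The hypothesis on the determinant, applied to~$\gl c$, shows that $q(\gl)=0$ whenever $\gl\one\in R$.
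If $n=3$, then $\tau_1$, the trace of~$c$, is zero, so $\tau_2=q(1)=0$.
Otherwise~$q$ has degree less than~$n$ and vanishes at $\gl_1,\dots,\gl_n$, whose Vandermonde determinant is not a zero divisor.
Either way $q=0$.
Up to sign, the~$\tau_k$ are the intermediate coefficients of the characteristic polynomial of~$c$, so~$c^n$ is scalar by the Cayley--Hamilton Theorem.

\medskip
Since~$f$ was arbitrary, Theorem~\ref{T:Main} is proved.\qed

\section{A non-additive brachymorphism}\label{S:Counter}

Theorem~\ref{T:Main} cannot be obtained by proving that all rings are addable, because that statement is false.

\begin{theorem}\label{T:Counter}
For every field~$\kk$, there is a brachymorphism~$f$ from the free algebra $\kk\langle x,y\rangle$ to $\kk[\eta]/(\eta^2)$ such that $f(x)=f(y)=0$ and $f(x+y)=\eta$.
\end{theorem}

\begin{proof}
By the theorem of Malcev~\cite{Mal} and Neumann~\cite{Neu}, the free algebra $\kk\langle X,Y\rangle$ embeds into a division $\kk$-algebra~$D$.
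Let~$E$ be the division ring of Laurent series $\sum_{i\leq n}d_it^i$ over~$D$, with~$t$ central.
The degree in~$t$ satisfies $\deg(uv)=\deg u+\deg v$, where $\deg0=-\infty$.
The $\kk$-subalgebra~$F$ of~$E$ generated by $x\eqdef Xt$ and $y\eqdef Yt$ is free on~$x$ and~$y$, and~$\deg$ restricts to the total degree on~$F$.

The elements $X^{-1}$ and $(X+Y)^{-1}$ are linearly independent over~$\kk$.
Choose a $\kk$-linear form on~$D$ sending them to~$0$ and~$1$, respectively, and for $u\in E$ let $\rho(u)$ be the value of that form at the coefficient of~$t^{-1}$ in~$u$.
Then $\rho\colon E\to\kk$ is $\kk$-linear, and \emph{it vanishes on~$F$ and on all elements of degree at most~$-2$}.

For $p\in F$, denote by $\eps(p)$ the constant term of~$p$, and define $\ell(p),r(p)\in F$ by
\[
 p\in\eps(p)+x\ell(p)+yF\quad\text{and}\quad p\in\eps(p)+r(p)x+Fy\,.
\]
These are derivatives in the sense of Fox~\cite{Fox}.
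Comparing monomials, we get
\[
 \ell(pq)=\ell(p)q+\eps(p)\ell(q)\quad\text{and}\quad r(pq)=p\,r(q)+r(p)\eps(q)\,.
\]
For $p\neq0$, both $\ell(p)p^{-1}$ and $p^{-1}r(p)$ have degree at most~$-1$.
Set
\[
 d(p)\eqdef\rho\bigl(\ell(p)\,p^{-1}\,r(p)\bigr)\ \text{ for }p\neq0\,,\qquad d(0)\eqdef0\,,
\]
and $f(p)\eqdef\eps(p)+d(p)\eta$.

For nonzero $p,q\in F$,
\[
 \ell(pq)(pq)^{-1}r(pq)=
 \bigl(\ell(p)+\eps(p)\ell(q)q^{-1}\bigr)\bigl(r(q)+p^{-1}r(p)\eps(q)\bigr)\,.
\]
In the expansion of the right hand side, $\ell(p)r(q)$ belongs to~$F$, and the product of the two second summands has degree at most~$-2$.
The remaining two terms give $d(pq)=\eps(p)d(q)+d(p)\eps(q)$, an equation that is clear if~$p$ or~$q$ is zero.
Hence~$f$ is multiplicative.

If~$p$ is constant, then $d(p)=d(1+p)=0$.
If not, then $\ell(1+p)=\ell(p)$, $r(1+p)=r(p)$, and $p^{-1}-(1+p)^{-1}=p^{-1}(1+p)^{-1}$, so
\[
 d(p)-d(1+p)=\rho\bigl(\ell(p)p^{-1}\cdot(1+p)^{-1}r(1+p)\bigr)=0\,,
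\]
the argument of~$\rho$ having degree at most~$-2$.
Hence $f(1+p)=1+f(p)$.

Finally, $d(x)=\rho(X^{-1}t^{-1})=0$, $d(y)=0$, and $d(x+y)=\rho((X+Y)^{-1}t^{-1})=1$.
\end{proof}

Brachymorphisms preserve positive existential formulas in zero, multiplication, and successor.
This gives the following consequence.

\begin{corollary}
No positive existential formula in zero, multiplication, and successor defines addition in all rings.
\end{corollary}

We do not address \cite[Problem~2]{Weh}, which asks for a map like that of Theorem~\ref{T:Counter} with values in~$\kk$ itself.

\end{document}
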